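\documentclass[journal]{IEEEtran}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\myqed}{\hfill $\blacktriangle$}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\proj}{\operatorname{proj}}

\begin{document}

\title{Zero-Error List Capacity of Timing Channels\\ with General Delay Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the zero-error list capacity of timing channels whose delays are chosen by an adversary.
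The model has two ingredients:
1) the transmitter sends identical particles subject to a traffic constraint, such as a limit of $N$ per slot or a token bucket, and
2) the empirical distribution of the delays must lie in a set $\cD$, which can be any closed convex set that is preserved when delays are decreased.
Limits on the maximum, the mean, other moments and quantiles of the delay are all covered, in any combination.
The capacity is the growth rate of a partition function built from a renewal sequence, and it is achieved by codes with renewal-distributed waiting times.
For finite $N$ it is given by a characteristic equation, of which the polynomial of Kova\v{c}evi\'c and Popovski is a special case.
For $N=\infty$ and $\lambda$ particles per slot on average, it equals $\min_t\{-\log t+\lambda E(t)\}$, where $E(t)$ is the least divergence of a member of $\cD$ from the geometric law with parameter $t$.
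As $\lambda\to\infty$, the capacity therefore depends on $\cD$ only through the largest geometric law that $\cD$ contains.
\end{abstract}

\section{Preliminaries}

\IEEEPARstart{T}{he} capacity of a timing channel is known exactly in few cases.
The classical ones are queues with memoryless service \cite{anantharam,bedekar}.
Often, however, no probabilistic model of the delays is available, and one has only a guarantee: a bound on their mean, say, or on the fraction of late particles.
We ask how much information can be conveyed with certainty under such a guarantee.

The answer is known when the guarantee is a bound $K$ on every delay.
Kova\v{c}evi\'c and Popovski \cite{kp} proved that, with at most $N$ particles per slot, the zero-error capacity is the logarithm of the positive root of $x^{K+1}-x^K-N$.
Kova\v{c}evi\'c, Stojakovi\'c and Tan \cite{kst} described the optimal codes for $N=1$ as perfect codes in a simplex and treated several related models.
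Earlier, Giles and Hajek \cite{giles} had studied a mutual-information game against a jammer who delays packets.
They found its saddle point for a maximum-delay constraint in continuous time, and obtained bounds for an average-delay constraint.
Related work includes achievable rates against a server that adds a limited amount of \emph{service} time \cite{sundaresan}, criteria for the finiteness of the capacity under adversarial delays \cite{khanna,ivan}, and bounds on codes correcting a given number of timing errors \cite{kv}.
For a different kind of synchronization error, namely insertions, the list capacity was recently found in \cite{con}.

We solve the problem for all convex monotone constraints on the delay statistics, in the sense of zero-error list decoding \cite{elias}.
For a maximum-delay constraint lists are of no help, and we recover the result of \cite{kp}.
The main new step is an exact identity (Lemma \ref{lem:identity}) which extends the perfect codes of \cite{kp,kst} to a weighted perfect packing, and a weighted perfect covering, for \emph{every} nondecreasing delay cost.

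\subsection{The channel model}

Let $\N=\{0,1,\ldots\}$.
A transmission of $M$ particles is described by the sequence $\bx=(x_1,\ldots,x_M)$ of the slots in which they are sent.

\begin{definition}
A \emph{spacing rule} is a function $\sigma:\N\to\N$ with $\sigma(0)=0$ such that, for some $\gamma\in\N$ and all $a,b\in\N$,
\begin{equation}
\label{eq:sigma}
 \sigma(a+b+1)\leq\sigma(a)+\sigma(b)+\gamma+1 .
\end{equation}
A sequence $\bx$ of positive integers is \emph{admissible} if $x_j-x_i\geq\sigma(j-i)$ for all $i<j$.
The set of admissible sequences in $\{1,\ldots,n\}^M$ is denoted by $\cX(n,M)$.
\myqed
\end{definition}

The rule $\sigma(r)=\lfloor r/N\rfloor$ allows at most $N$ particles per slot, and $\sigma\equiv0$ corresponds to $N=\infty$.
The rule $W\lfloor r/N\rfloor$ allows at most $N$ particles in any $W$ consecutive slots, and $\max\{0,\lceil(r-b)/\rho\rceil\}$ describes a token bucket of rate $\rho$.

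\begin{definition}
A \emph{delay constraint} is a nonempty convex set $\cD$ of probability distributions on $\N$, closed in total variation, which contains every distribution that is stochastically smaller than one of its members.
The input $\bx$ can produce the output $\by$, written $\bx\rightsquigarrow\by$, if $\by$ is a nondecreasing integer sequence of the same length, $y_i\geq x_i$ for all $i$, and the empirical distribution of the delays $y_i-x_i$ belongs to $\cD$.
The empty input produces the empty output.
\myqed
\end{definition}

The basic example is a \emph{cost constraint}
\begin{equation}
\label{eq:cost}
 \cD=\Big\{\nu:\sum_d\nu_d\,c(d)\leq D\Big\},
\end{equation}
where $D>0$ and $c:\N\to[0,\infty]$ is nondecreasing with $c(0)=0$.
Taking $c(d)=d^p$ limits a moment.
Taking $c=0$ on $\{0,\ldots,K\}$, and $c=1$ or $c=\infty$ elsewhere, limits the fraction of late particles or the maximum delay, respectively.
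Every intersection of such sets is a delay constraint.

\begin{remark}[Overtaking]
The definition delivers the particles in order.
If $\cD$ is given by convex costs, then allowing them to overtake one another creates no new outputs.
Indeed, exchanging the arrival times of an inverted pair keeps both delays nonnegative and increases none of the costs.
In particular, the channel of \cite{kp} is a special case of our model.
\myqed
\end{remark}

\subsection{Notation and definitions}

Logarithms are natural.
We fix a particle budget $0<\lambda<\infty$ and put $\Lambda=1+\lambda$.
The inputs of length $n$ are the elements of $\bigcup_{M\leq\lambda n}\cX(n,M)$.
For the rule $\lfloor r/N\rfloor$, the choice $\lambda=N$ makes the budget vacuous.
We will use repeatedly that there are at most $2^{\Lambda n}$ nondecreasing sequences over $\{1,\ldots,n\}$ with at most $\lambda n$ terms.

\begin{definition}
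A set of inputs of length $n$ is an \emph{$\ell$-list code} if no output can be produced by more than $\ell$ of its members.
If $A_\ell(n)$ is the largest size of such a code, the \emph{zero-error list capacity} is
\[
 C=\sup_{\ell\geq1}\ \limsup_{n\to\infty}\frac1n\log A_\ell(n).
\]
Ordinary zero-error codes are the case $\ell=1$.
\myqed
\end{definition}

Our decoder will use only the first $n$ slots, and the adversary in our converse will deliver all particles within them.
The capacity thus does not depend on how long the receiver is allowed to wait.
Appendix \ref{app} shows how the lists can be removed with shared randomness, or with one short feedback message.
We do not determine the capacity for $\ell=1$ without such help, except under a maximum-delay constraint.
The adversary knows the whole input, so against a causal jammer $C$ is an achievable rate, which we do not claim to be the largest one.

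For a sequence $v$ we write $\hat v(t)=\sum_dv_dt^d$.
The mean and the entropy of a distribution $\nu$ are $m(\nu)$ and $H(\nu)$, relative entropy is $\KL$, and $\delta_d$ is the point mass at $d$.
The geometric law is $G_t(d)=(1-t)t^d$.
When its mean is $m$, its entropy is $g(m)=(m+1)\log(m+1)-m\log m$.

\section{Optimal list codes}

In this section we prove the identity mentioned above.
One half of it gives the codes, and the other half gives the strategy of the adversary.

\subsection{A renewal identity}

A \emph{kernel} is a sequence $1=k_0\geq k_1\geq\cdots\geq0$; one should think of $k_d=e^{-sc(d)}$.
Put $f_0=0$ and $f_d=k_{d-1}-k_d\geq0$ for $d\geq1$.
Let $u$ be the renewal sequence of $f$ \cite[Ch.\ XIII]{feller}:
\[
 u_0=1,\qquad u_r=\sum_{d=1}^rf_du_{r-d}\quad(r\geq1).
\]
Then $0\leq u_r\leq1$ and
\begin{equation}
\label{eq:gf}
 \hat u(t)=\frac1{1-\hat f(t)}=\frac1{(1-t)\hat k(t)} .
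\end{equation}
Comparing coefficients in $\hat u(t)\hat k(t)=1/(1-t)$ gives
\begin{equation}
\label{eq:renewal}
 \sum_{j=0}^ru_jk_{r-j}=1\qquad\text{for all }r\in\N .
\end{equation}
Let $k(\bx,\by)=\prod_ik_{y_i-x_i}$, where $k_d=0$ for $d<0$, and let
\[
 z_k=\inf_{\nu\in\cD}\exp\Big(\sum_d\nu_d\log k_d\Big)\in[0,1].
\]
We use the conventions $0\log0=0$ and $0^0=1$.
For inputs with $M$ particles,
\begin{equation}
\label{eq:reach}
 \bx\rightsquigarrow\by\quad\Longrightarrow\quad k(\bx,\by)\geq z_k^M .
\end{equation}

The earliest slot available to particle $i$ given its predecessors, and the latest one given its successors, are
\begin{align*}
 \alpha_i(\bx)&=\max\big(\{1\}\cup\{x_j+\sigma(i-j):j<i\}\big),\\
 \beta_i(\by)&=\min\big(\{n\}\cup\{y_j-\sigma(j-i):j>i\}\big).
\end{align*}
We call $x_i-\alpha_i(\bx)$ the \emph{waiting time} of particle $i$.
Define two weights on $\cX(n,M)$ by
\[
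 P(\bx)=\prod_{i=1}^Mu_{x_i-\alpha_i(\bx)},\qquad
 Q(\by)=\prod_{i=1}^Mu_{\beta_i(\by)-y_i}.
\]

\begin{lemma}
\label{lem:identity}
For every kernel, with all sequences ranging over $\cX(n,M)$,
\begin{align}
 \sum_{\bx}P(\bx)k(\bx,\by)&=1\quad\text{for every }\by,\label{eq:pack}\\
 \sum_{\by}k(\bx,\by)Q(\by)&=1\quad\text{for every }\bx.\label{eq:cover}
\end{align}
Consequently, $P$ and $Q$ have the same total mass, which we denote by $Z_k(n,M)$.
\end{lemma}
\begin{IEEEproof}
Fix $\by$.
The admissible sequences $\bx\leq\by$ are obtained by choosing $x_i\in\{\alpha_i(\bx),\ldots,y_i\}$ for $i=1,\ldots,M$ in turn.
This range is never empty, because $y_i\geq1$ and, for $j<i$,
\[
 x_j+\sigma(i-j)\leq y_j+\sigma(i-j)\leq y_i .
\]
Whatever $x_1,\ldots,x_{i-1}$ are, \eqref{eq:renewal} with $r=y_i-\alpha_i(\bx)$ gives
$\sum_{x_i}u_{x_i-\alpha_i(\bx)}k_{y_i-x_i}=1$.
Summing over $x_M$ first, then over $x_{M-1}$, and so on, proves \eqref{eq:pack}.

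For \eqref{eq:cover}, choose $y_i\in\{x_i,\ldots,\beta_i(\by)\}$ for $i=M,\ldots,1$.
The range is nonempty because $x_i\leq n$ and $x_i\leq x_j-\sigma(j-i)\leq y_j-\sigma(j-i)$ for $j>i$.
Now sum over $y_1$ first.
Finally, both total masses equal $\sum_{\bx,\by}P(\bx)k(\bx,\by)Q(\by)$.
\end{IEEEproof}

Define
\begin{equation}
\label{eq:R}
 R(k)=\limsup_{n\to\infty}\frac1n\log\sum_{M\leq\lambda n}Z_k(n,M)\,z_k^M
\end{equation}
and $R^*=\sup_kR(k)$.
Since $Z_k(n,0)=1$ and $P\leq1$, we have $0\leq R(k)\leq\Lambda\log2$.

\begin{lemma}
\label{lem:super}
$Z_k(n,M)$ is nondecreasing in $n$, and
\begin{equation}
\label{eq:super}
 Z_k(n,M)Z_k(n',M')\leq Z_k(n+n'+\gamma,M+M').
\end{equation}
Moreover, if $M\leq\lambda n$, then
\begin{equation}
\label{eq:finite}
 Z_k(n,M)z_k^M\leq e^{(n+\gamma)R(k)} .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The first claim holds because $P(\bx)$ does not depend on $n$.
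It implies \eqref{eq:super} when $MM'=0$.
Otherwise, note that an admissible sequence is determined by its waiting times, and that these can be arbitrary.
Given $\bx\in\cX(n,M)$ and $\bx'\in\cX(n',M')$, let ${\bf w}$ be the admissible sequence whose waiting times are those of $\bx$ followed by those of $\bx'$.
This map is injective, and $P({\bf w})=P(\bx)P(\bx')$.

It remains to show that $w_{M+i}\leq n+\gamma+x'_i$, or equivalently that $\alpha_{M+i}({\bf w})\leq n+\gamma+\alpha_i(\bx')$.
We use induction on $i$.
For $j\leq M$, by \eqref{eq:sigma} and $w_j+\sigma(M-j)\leq w_M\leq n$,
\begin{align*}
 w_j+\sigma(M+i-j)&\leq n+\gamma+1+\sigma(i-1)\\
 &\leq n+\gamma+\alpha_i(\bx').
\end{align*}
For $1\leq j<i$, the induction hypothesis gives
$w_{M+j}+\sigma(i-j)\leq n+\gamma+\alpha_i(\bx')$.
This proves \eqref{eq:super}.
Iterating, we get $Z_k(j(n+\gamma),jM)\geq Z_k(n,M)^j$, and \eqref{eq:finite} follows by letting $j\to\infty$.
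\end{IEEEproof}

\subsection{Construction and decoding}

All codewords will have the same number $M$ of particles.
The received sequence $\by$ need not be admissible, so the decoder first computes
\[
 \tilde y_i=\min\{y_i,\beta_i(\tilde\by)\},\qquad i=M,\ldots,1 .
\]
If $\bx\in\cX(n,M)$ and $\bx\leq\by$, then backward induction gives $\bx\leq\tilde\by\leq\by$, and hence $\tilde\by\in\cX(n,M)$.
Since $k$ is nonincreasing, $k(\bx,\tilde\by)\geq k(\bx,\by)$.
Note also that $\tilde\by$ depends only on the numbers $\min\{y_i,n\}$, which are known at the end of slot $n$.

\begin{proposition}
\label{prop:code}
Let $k$ be a kernel with $z_k>0$, and let $M\leq\lambda n$, $\varepsilon>0$ and $\ell\geq\Lambda/\varepsilon$.
There is an $\ell$-list code in $\cX(n,M)$ of size at least
$\lfloor Z_k(n,M)z_k^Me^{-\varepsilon n}\rfloor/\ell$.
\end{proposition}
\begin{IEEEproof}
Put $V=Z_k(n,M)z_k^M$; we may assume that $Ve^{-\varepsilon n}\geq1$.
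For ${\bf v}\in\cX(n,M)$ let
\[
 \mathcal B({\bf v})=\{\bx\in\cX(n,M):k(\bx,{\bf v})\geq z_k^M\}.
\]
By \eqref{eq:reach}, all inputs that can produce $\by$ lie in $\mathcal B(\tilde\by)$.
By \eqref{eq:pack}, each $\mathcal B({\bf v})$ has probability at most $1/V$ under the distribution $P/Z_k(n,M)$.

Draw $\lfloor Ve^{-\varepsilon n}\rfloor$ independent samples from this distribution.
The probability that some $\mathcal B({\bf v})$ receives more than $\ell$ of them is at most
$2^{\Lambda n}e^{-\varepsilon n(\ell+1)}<1$.
Fix an outcome in which this does not happen.
As $\bx\in\mathcal B(\bx)$, no sequence was drawn more than $\ell$ times, so the distinct samples form the required code.
\end{IEEEproof}

\begin{remark}[Bounded delays]
Let $\cD$ consist of all laws on $\{0,\ldots,K\}$, and let $k$ be the indicator of this set.
Then $u$ is the indicator of the multiples of $K+1$, so $P$ and $Q$ take only the values $0$ and $1$.
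By \eqref{eq:pack} applied to $\tilde\by$, the support of $P$ is a zero-error code.
By \eqref{eq:cover}, every input can produce an output in the support of $Q$, which has the same size.
The code is therefore optimal for every spacing rule, and $A_\ell(n)\leq\ell A_1(n)$.
For $\sigma(r)=\lfloor r/N\rfloor$ it is, up to trailing empty slots, the code of \cite{kp}.
\myqed
\end{remark}

\subsection{The converse}

By \eqref{eq:cover}, $k(\bx,\by)Q(\by)$ is a transition probability.
The delays that it produces depend on the input, so the adversary has to match the kernel to the input.
We do this by a fixed-point argument.
The remaining tools, counting by types \cite{ck} and rounding a fractional cover \cite{lovasz}, are standard.

\begin{proposition}
\label{prop:cover}
For every $\varepsilon>0$ and all large $n$, there is a set $\cY$ of at most $e^{n(R^*+\varepsilon)}$ outputs such that every input of length $n$ can produce a member of $\cY$.
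\end{proposition}
\begin{IEEEproof}
If $\cD=\{\delta_0\}$, take all inputs; the kernel $(1,0,0,\ldots)$ has $P\equiv1$ and $z_k=1$.
Assume from now on that $\cD\neq\{\delta_0\}$, and fix $0<\eta<1/2$.
The inputs with $M\leq\eta n$ number at most $e^{ng(\eta)}$ and can produce themselves, so we put them in $\cY$.
Consider an input $\bx$ with $\eta n<M\leq\lambda n$.
All constants below, and the meaning of ``large $n$'', are independent of $\bx$.

\emph{1) Groups.}
Let $L\geq2$ be an integer.
Cut $\bx$ between particles $i$ and $i+1$ whenever $L$ divides $i$ or $\lceil x_i/L\rceil\neq\lceil x_{i+1}/L\rceil$.
This gives $B\leq1+\Lambda n/L$ groups.
Group $b$ has $M_b\leq L$ particles.
Its \emph{window}, which runs from its first to its last sending slot, has $n_b\leq L$ slots.
Consecutive windows share at most an endpoint, so $\sum_bn_b\leq n+B-1$.

Call the list of group sizes and windows the \emph{frame} of $\bx$.
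It is specified by three nondecreasing sequences of $B$ positive integers not exceeding $\Lambda n$.
We can thus fix $L$ so large that, for large $n$, there are at most $e^{\eta n}$ frames and $B(\gamma+1)R^*\leq\eta n$.
Lemma \ref{lem:super} then gives, for every kernel,
\begin{equation}
\label{eq:prodZ}
 z_k^M\prod_bZ_k(n_b,M_b)\leq e^{(n+B(\gamma+1))R^*}\leq e^{n(R^*+\eta)} .
\end{equation}

\emph{2) A family of strategies.}
Let $K_{\cD}\in\{1,2,\ldots,\infty\}$ be the supremum of the supports of the members of $\cD$, and let $J=\min\{K_\cD,L-1\}$.
The \emph{tail vector} of a distribution $\nu$ is $(\nu[j,\infty))_{j=1}^J$.
Let $\cA\subset\mathbb R_+^J$ consist of the vectors that are coordinatewise at most the tail vector of some $\nu\in\cD$.
This set is convex.
It is compact, since $\nu$ can be truncated at $J$, and it contains $\tau{\bf 1}$ for some $\tau>0$.
A distribution on $\{0,\ldots,J\}$ whose tail vector lies in $\cA$ belongs to $\cD$.

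For $s\in\mathbb R_+^J$ define a kernel by
\[
 k^s_d=\exp\Big(-\sum_{j\leq\min\{d,J\}}s_j\Big)\quad\text{for }d\leq K_\cD,
\]
and $k^s_d=0$ for $d>K_\cD$.
Then $z_{k^s}=e^{-h(s)}$, where $h(s)=\max_{a\in\cA}\langle s,a\rangle$.

Regard group $b$ as an element of $\cX(n_b,M_b)$ placed in its window.
Apply to it the transition probability \eqref{eq:cover} with kernel $k^s$, independently of the other groups.
Every particle stays in its window, so the combined output $\bf Y$ is nondecreasing, and its delays are at most $J$.
Let $T(\by)$ be the tail vector of the empirical distribution of the delays, and let $Q_s(\by)$ be the product of the weights $Q$ of the groups.
On the support of $\bf Y$,
\begin{equation}
\label{eq:law}
 \Pr\{{\bf Y}=\by\}=Q_s(\by)\,e^{-M\langle s,T(\by)\rangle}.
\end{equation}
The vector $a(s)=\E\,T({\bf Y})\in[0,1]^J$ is continuous in $s$.
By Jensen's inequality, \eqref{eq:law}, and $Q_s\leq1$,
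\begin{equation}
\label{eq:jensen}
 M\langle s,a(s)\rangle\leq\log\sum_\by Q_s(\by)\leq\Lambda n .
\end{equation}

\emph{3) Choice of the kernel.}
Let $\proj$ be the Euclidean projection onto $(1-\eta)\cA$.
For $a\geq0$ we have $0\leq\proj a\leq a$, since otherwise the coordinatewise minimum of $a$ and $\proj a$ would be a closer point of this set.
Put $\kappa=4\Lambda/(\eta^3\tau^2)$.
The continuous map
\[
 s\mapsto\kappa\big(a(s)-\proj a(s)\big)
\]
sends $[0,\kappa]^J$ into itself, so by Brouwer's theorem it has a fixed point $s$.
Write $a=a(s)$.
The vector $s$ lies in the normal cone of $(1-\eta)\cA$ at $\proj a$, and therefore
\begin{equation}
\label{eq:normal}
 \langle s,a\rangle=(1-\eta)h(s)+\kappa\|a-\proj a\|^2 .
\end{equation}
Both terms on the right are nonnegative.
From \eqref{eq:jensen} and $M>\eta n$ we obtain
\begin{equation}
\label{eq:close}
 Mh(s)\leq2\Lambda n,\qquad\|a-\proj a\|\leq\eta\tau/2 .
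\end{equation}

The groups are independent, so each coordinate of $T({\bf Y})$ has variance at most $\sum_bM_b^2/M^2\leq L/(\eta n)$.
By Chebyshev's inequality, for large $n$ the event
\[
 \|T({\bf Y})-a\|\leq\min\big\{\eta\tau/2,\ \eta/(\kappa\sqrt J)\big\}
\]
has probability at least $1/2$.
On this event $T({\bf Y})\leq\proj a+\eta\tau{\bf 1}$.
The latter vector lies in $(1-\eta)\cA+\eta\cA=\cA$, so $\bx\rightsquigarrow{\bf Y}$.
On the same event, \eqref{eq:normal} and \eqref{eq:close} give
\[
 M\langle s,T({\bf Y})\rangle\geq M\langle s,a\rangle-\eta M\geq Mh(s)-3\eta\Lambda n .
\]
Let $\bar Q_s=Q_s/\prod_bZ_{k^s}(n_b,M_b)$, a probability distribution.
Combining the last inequality with \eqref{eq:law} and \eqref{eq:prodZ}, we find
\begin{equation}
\label{eq:mass}
 \bar Q_s\{\by:\bx\rightsquigarrow\by\}\geq\tfrac12e^{-n(R^*+4\eta\Lambda)} .
\end{equation}

\emph{4) Removing the dependence on $\bx$.}
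For a given frame, call two elements of $\prod_b\cX(n_b,M_b)$ equivalent if they differ by a permutation of groups having the same $(n_b,M_b)$.
Since $L$ is fixed, the number of classes is bounded by a polynomial in $n$.
Every $\bar Q_s$ is constant on classes.
It is therefore dominated by the measure that spreads a unit mass uniformly over each class.

Summing these measures over all frames gives a measure on outputs that does not depend on $\bx$.
Its total mass is at most $e^{2\eta n}$ for large $n$.
After normalization, by \eqref{eq:mass}, it gives probability at least $p=\frac12e^{-n(R^*+6\eta\Lambda)}$ to $\{\by:\bx\rightsquigarrow\by\}$, for every input with $M>\eta n$.
Draw $\lceil\Lambda n/p\rceil$ independent samples from it.
The probability that some such input can produce none of them is at most $2^{\Lambda n}e^{-\Lambda n}<1$.
Add a successful collection of samples to $\cY$.
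If $\eta$ is small enough, then $|\cY|\leq e^{n(R^*+\varepsilon)}$ for large $n$.
\end{IEEEproof}

\section{Zero-error list capacity}

We can now state the main result.

\begin{theorem}
\label{th:main}
For every spacing rule, delay constraint and particle budget,
\[
 C=\sup_kR(k),
\]
where $R(k)$ is given by \eqref{eq:R}.
Rates within $\varepsilon$ of $C$ are achievable with lists of size $O(1/\varepsilon)$.
\end{theorem}
\begin{IEEEproof}
For the lower bound, apply Proposition \ref{prop:code} to the largest of the at most $\lambda n+1$ terms in \eqref{eq:R}.
For the upper bound, Proposition \ref{prop:cover} gives $A_\ell(n)\leq\ell|\cY|$.
\end{IEEEproof}

We evaluate this expression first for the inputs considered in \cite{kp}.

\begin{theorem}
\label{th:N}
Suppose that the only restriction on the input is a limit of $N<\infty$ particles per slot.
Then $C=\sup_k\log r(k)$, where the supremum is over the kernels with $z=z_k>0$, and $r(k)$ is the unique root $r>1$ of
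\begin{equation}
\label{eq:char}
 \frac1{r-1}=\frac1{z+z^2+\cdots+z^N}+\frac1z\sum_{d\geq1}k_dr^{-d},
\end{equation}
or $r(k)=1$ if there is no such root.
For a cost constraint \eqref{eq:cost}, $C=\sup_{s\geq0}\log r_s$, where $r_s$ is defined in the same way by
\begin{equation}
\label{eq:charcost}
 \frac1{r-1}=\frac1{\sum_{i=1}^Ne^{-isD}}
 +\sum_{d\geq1:\,c(d)<\infty}\frac{e^{s(D-c(d))}}{r^{d}} .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Kernels with $z_k=0$ have $R(k)=0$ and can be ignored.
Generate an input by moving a pointer that starts at slot $1$.
In one move, either place $N$ particles and advance by one slot, with weight $z^N$, or place $j<N$ particles and advance by $d\geq1$ slots, with weight $z^jf_d$.
After any number of moves, place $j\in\{1,\ldots,N\}$ particles, with weight $z^j$, and stop.

The number $u_r$ is the sum of $f_{d_1}\cdots f_{d_q}$ over all compositions $r=d_1+\cdots+d_q$.
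The ways of generating a given $\bx$ with $M\geq1$ particles therefore have total weight $P(\bx)z^M$.
Hence
\[
 \sum_{\bx}P(\bx)z^Mt^{x_M-1}=(z+\cdots+z^N)\sum_{q\geq0}\varphi(t)^q,
\]
where $\varphi(t)=z^Nt+S\hat f(t)$ and $S=1+z+\cdots+z^{N-1}$.
The sum in \eqref{eq:R} is $1$ plus the sum of the first $n$ coefficients of this series.
As $\varphi$ is strictly increasing, $R(k)=-\log t$ if $\varphi(t)=1$ for some $t\in(0,1)$, and $R(k)=0$ otherwise.
By \eqref{eq:gf} and $S+z^N=1+zS$,
\[
 \frac{\varphi(t)-1}{zS(1-t)}=\frac t{1-t}-\frac1{zS}-\frac{\hat k(t)-1}z .
\]
Putting $t=1/r$ gives \eqref{eq:char}.
This calculation is valid for any kernel and any $z>0$.
It also shows that, for $r>1$, the right side of \eqref{eq:char} is at most the left side exactly when $r$ is at most the root.
Decreasing the right side thus cannot decrease the root.

Now consider \eqref{eq:cost}.
The kernel $k_d=e^{-sc(d)}$, with $k_d=0$ where $c(d)=\infty$, has $z_k\geq e^{-sD}$.
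Hence $C\geq\log r_s$.
Conversely, let $z_k>0$, and let $v(D')$ be the supremum of $-\sum_d\nu_d\log k_d$ over the distributions of cost at most $D'$.
The function $v$ is nonnegative, nondecreasing and concave, and $v(D)=-\log z_k<\infty$.
Since $D>0$, it has a supergradient $s\geq0$ at $D$.
Whenever $c(d)<\infty$,
\[
 -\log k_d\leq v(c(d))\leq-\log z_k+s(c(d)-D).
\]
Thus $k_d/z_k\geq e^{s(D-c(d))}$, and $d=0$ gives $z_k\leq e^{-sD}$.
The right side of \eqref{eq:charcost} is then at most that of \eqref{eq:char}, so $r(k)\leq r_s$.
\end{IEEEproof}

For the indicator kernel of $\{0,\ldots,K\}$ and $z=1$, equation \eqref{eq:char} becomes $r^{K+1}-r^K=N$, as in \cite{kp}.
For a new example, let $N=1$ and let the \emph{mean} delay be at most one slot.
With $q=e^{-s}$, the right side of \eqref{eq:charcost} is $1/q+1/(r-q)\geq4/r$, with equality at $q=r/2$.
The capacity is therefore $\log\frac43$.
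If instead \emph{every} delay is at most one slot, it is the logarithm of the golden ratio.

We turn to $N=\infty$, where the kernel can be eliminated altogether.
For $0<t<1$ let
\[
 E(t)=\min_{\nu\in\cD}\KL(\nu\|G_t).
\]
We use the following facts \cite[Thms 2.1, 2.2]{csiszar}.
On a convex set of distributions that is closed in total variation and has a member of finite divergence, the minimum is attained at some $\nu^*$.
Moreover, every member $\nu$ of finite divergence satisfies
\begin{equation}
\label{eq:pyth}
 \sum_d\nu_d\log\frac{\nu^*_d}{G_t(d)}\geq\KL(\nu^*\|G_t).
\end{equation}

\begin{lemma}
\label{lem:dual}
$E(t)=\max_k\log\big(z_k\hat u(t)\big)$.
The maximum is attained by a kernel proportional to $\nu^*/G_t$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:gf}, $\sum_dG_t(d)k_d=1/\hat u(t)$.
The Gibbs inequality gives, for $\nu\in\cD$,
\[
 \KL(\nu\|G_t)\geq\sum_d\nu_d\log k_d+\log\hat u(t)\geq\log\big(z_k\hat u(t)\big).
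\]
For the opposite direction, put $\rho_d=\nu^*_d/G_t(d)$.
If $\nu^*_{d+1}>0$, moving this mass to $d$ produces a member of $\cD$, and \eqref{eq:pyth} for that member says that $\rho_d\geq\rho_{d+1}$.
So $k=\rho/\rho_0$ is a kernel, and its renewal sequence has $\hat u(t)=\rho_0$.
By truncation and monotone convergence, \eqref{eq:pyth} extends to all $\nu\in\cD$.
Hence $\log z_k\geq E(t)-\log\rho_0$.
\end{IEEEproof}

\begin{theorem}
\label{th:inf}
Let $N=\infty$, and suppose that $\cD$ does not contain all distributions.
Then
\begin{align}
 C&=\min_{0<t<1}\big\{-\log t+\lambda E(t)\big\}\label{eq:Ct}\\
  &=\lambda\min_{\nu\in\cD,\ m(\nu)<\infty}
    \Big\{g\Big(\frac1\lambda+m(\nu)\Big)-H(\nu)\Big\}.\label{eq:Cnu}
\end{align}
\end{theorem}
\begin{IEEEproof}
We first check that the minimum in \eqref{eq:Ct} exists.
Some $\delta_L$ lies outside $\cD$, since $\cD$ is closed and convex.
Truncation at $L$ then shows that $\nu[0,L)\geq\epsilon$ for some $\epsilon>0$ and all $\nu\in\cD$.
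Therefore $E(t)\geq-\epsilon\log(1-t^L)-\log2$, which tends to infinity as $t\to1$.
By Lemma \ref{lem:dual}, $E$ is lower semicontinuous, so a minimizer $t$ exists.

A distribution of finite divergence from a geometric law has finite mean, and then
\begin{multline}
\label{eq:expand}
 -\log t+\lambda\KL(\nu\|G_t)\\
 =-(1+\lambda m(\nu))\log t-\lambda\log(1-t)-\lambda H(\nu).
\end{multline}
For fixed $\nu$, this is minimized exactly when $t/(1-t)=1/\lambda+m(\nu)$.
Substituting shows that \eqref{eq:Ct} and \eqref{eq:Cnu} agree.

For $\sigma\equiv0$ the waiting times are the gaps between particles, so
\begin{equation}
\label{eq:Zinf}
 Z_k(n,M)=\sum_{r_1+\cdots+r_M\leq n-1}u_{r_1}\cdots u_{r_M}.
\end{equation}
This is at most $t^{-n}\hat u(t)^M$.
By Lemma \ref{lem:dual}, $Z_k(n,M)z_k^M\leq t^{-n}e^{ME(t)}$, and so $C\leq-\log t+\lambda E(t)$.

For the lower bound, take $\nu^*$ and $k$ from Lemma \ref{lem:dual} at the minimizer $t$.
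Then $t$ also minimizes \eqref{eq:expand} for $\nu=\nu^*$, so $m(G_t)=1/\lambda+m(\nu^*)$.
Define the distribution $\pi_r=u_rt^r/\hat u(t)$.
Since $\nu^*_d=k_dt^d/\hat k(t)$, equation \eqref{eq:gf} says that
\[
 \pi*\nu^*=G_t .
\]
In particular, $m(\pi)=1/\lambda$.
Let $0<\varepsilon<1/2$ and $M=\lfloor(1-\varepsilon)\lambda n\rfloor$.
For large $n$, the sum of $M$ independent samples from $\pi$ lies in $[(1-2\varepsilon)n,n-1]$ with probability at least $1/2$.
By \eqref{eq:Zinf},
\[
 Z_k(n,M)z_k^M\geq\tfrac12\,t^{-(1-2\varepsilon)n}e^{ME(t)} .
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ completes the proof.
\end{IEEEproof}

The proof also describes the optimal signals.
Their gaps are independent, with the law that must be convolved with the worst delay distribution to make it geometric.

\begin{corollary}
\label{cor:limit}
In the setting of Theorem \ref{th:inf}, let $t^*=\sup\{t\in(0,1):G_t\in\cD\}$, with $\sup\emptyset=0$.
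Then $C\to-\log t^*$ as $\lambda\to\infty$.
\end{corollary}
\begin{IEEEproof}
By \eqref{eq:Ct}, $C$ is nondecreasing in $\lambda$ and at most $-\log t^*$.
Suppose that its limit $C_\infty$ is finite.
The minimizers $t_\lambda$ satisfy $-\log t_\lambda\leq C_\infty$ and $E(t_\lambda)\to0$, so they have a limit point $t\in(0,1)$.
By lower semicontinuity $E(t)=0$, that is, $G_t\in\cD$.
Hence $C_\infty\geq-\log t\geq-\log t^*$.
\end{IEEEproof}

For example, suppose that a fraction $p\in(0,1)$ of the particles may be delayed by more than $K$ slots.
Then the capacity with an unlimited supply of particles is $\frac1{K+1}\log\frac1p$.

Finally, consider continuous time.
At most $\lambda T$ particles are sent at real times in $[0,T]$ and are delivered in order.
Their delays satisfy $\frac1M\sum_id_i^p\leq D^p$, where $p\geq1$ and $D>0$.
Let $C_p(\lambda)$ be the zero-error list capacity per unit time.

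\begin{corollary}
In continuous time,
\[
 C_1(\lambda)=\lambda\log\Big(1+\frac1{\lambda D}\Big),\quad
 \lim_{\lambda\to\infty}C_p(\lambda)=\frac{\Gamma(p+1)^{1/p}}D .
\]
\end{corollary}
\begin{IEEEproof}
Let $C^\Delta(D)$ be the corresponding capacity per unit time for slots of duration $\Delta<D$ and $N=\infty$.
The transmitter can send on the grid while the receiver rounds the arrival times down.
The adversary can round the sending times up and then use Proposition \ref{prop:cover} with $D-\Delta$ in place of $D$, which is allowed by Minkowski's inequality.
Hence
\[
 C^\Delta(D)\leq C_p(\lambda)\leq C^\Delta(D-\Delta).
\]
Let $p=1$.
We have $H(\nu)\leq g(m(\nu))$, with equality for geometric laws, and $g$ is concave.
So \eqref{eq:Cnu} gives
\[
 C^\Delta(D)=\lambda\Big[g\Big(\frac{1/\lambda+D}\Delta\Big)-g\Big(\frac D\Delta\Big)\Big].
\]
The first claim follows from $g(m)=1+\log m+o(1)$ as $m\to\infty$.

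For the second, Corollary \ref{cor:limit} gives $C^\Delta(D)\to\theta/\Delta$ as $\lambda\to\infty$, where $G_{e^{-\theta}}$ has $p$-norm $D/\Delta$.
This law is that of $\lfloor X/\theta\rfloor$ for a standard exponential variable $X$.
Therefore $|\Gamma(p+1)^{1/p}/\theta-D/\Delta|\leq1$, and it remains to let $\Delta\to0$.
\end{IEEEproof}

The first formula equals $\lambda\log(\mu/\lambda)$ for $D=1/(\mu-\lambda)$.
This is the rate of the exponential server in \cite{anantharam}, written in terms of its mean delay under Poisson arrivals.

\appendices

\section{Removing the lists}
\label{app}

Call $\cD$ \emph{tight} if $\sup_{\nu\in\cD}\nu[L,\infty)\to0$ as $L\to\infty$.
This holds for \eqref{eq:cost} whenever $c$ is unbounded.

\begin{proposition}
1) If the transmitter and the receiver share randomness unknown to the adversary, then the capacity with unique decoding and vanishing error probability is $C$.

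2) If $\cD$ is tight, then every rate below $C$ is achievable with unique decoding and zero error, using a single feedback message of $O(\log n)$ bits.
\end{proposition}
\begin{IEEEproof}
1) From an $\ell$-list code of size $A$, draw $\lfloor A/n\rfloor$ codewords uniformly and independently, using the shared randomness.
The codewords that are not sent are independent of the output.
The probability that one of them can produce this output is thus at most $\ell/n$.
Conversely, the adversary can map every input into the set $\cY$ of Proposition \ref{prop:cover}.
The average probability of correct decoding is then at most $|\cY|$ divided by the number of messages.

2) Fix $k$, $\varepsilon$ and $\ell$ as in Proposition \ref{prop:code}, and let $M'=\lfloor\eta n\rfloor$ for a small $\eta>0$.
Repeat the construction of that proposition with $z_k^{M+M'}$ in place of $z_k^M$, which reduces the rate by $O(\eta)$.
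The codeword will be followed by $M'$ further particles.
Since $k\leq1$, the delays of the first $M$ particles meet the new threshold.
After slot $n$ the receiver thus has a list of at most $\ell$ messages that includes the correct one.
It feeds back $\ell-1$ positions at which the binary labels of these messages can be told apart.

Divide the time after slot $n$ into $2^\ell$ intervals of $2(\gamma+1)M'$ slots each.
Assign the $2^{\ell-1}$ possible values of the requested bits to distinct intervals other than the first.
The transmitter sends $M'$ particles, $\gamma+1$ slots apart, from the beginning of the appropriate interval.
The whole input is admissible because $\sigma(a+1)\leq\sigma(a)+\gamma+1$.

By tightness, for large $n$ fewer than $M'/2$ particles are delayed by more than $M'$ slots.
The chosen interval is then the only assigned interval that receives more than $M'/2$ particles, and the message is identified.
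The second phase, padded with $\lceil M'/\lambda\rceil$ empty slots to respect the particle budget, takes $O(\eta n)$ slots.
Since $\ell$ was fixed before $\eta$, the loss of rate can be made arbitrarily small.
\end{IEEEproof}

\end{document}
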